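# Nonexistence of the Born approximation and the optimal accuracy of linear reconstruction in Electrical Impedance Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Born approximation of a conductivity is the solution of the linearized inverse problem of electrical impedance tomography with exact nonlinear data. It is known to exist under radial symmetry. It is shown here that, in every dimension $n\ge2$, it does not exist for a generic smooth conductivity perturbation, even as a distribution and even if only one angular frequency is fitted. The mechanism behind this result also determines the accuracy of one-step reconstruction. For noiseless data and perturbations of size $\varepsilon$ in $C^s$, the smallest worst-case error among all bounded linear methods is comparable to $\varepsilon|\log\varepsilon|^{-s}$. In particular, Calderón's original method is order optimal among linear methods.

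*Keywords:* electrical impedance tomography, Calderón problem, Born approximation, linearization, Zernike polynomials, optimal recovery.

*2020 Mathematics Subject Classification:* 35R30, 35J25, 44A60, 65N21.

## 1. Introduction

In *electrical impedance tomography* (EIT), one seeks the coefficient $\gamma$ of the equation
$$\nabla\cdot(\gamma\nabla u)=0\qquad\text{in }\Omega$$
from the associated *Dirichlet-to-Neumann* (DN) or *Neumann-to-Dirichlet* (ND) map. Either map determines a smooth conductivity; see the survey [18]. Many algorithms replace the dependence of the data on $\gamma$ by its linearization at a constant, and thus produce an image that is a linear function of the data. Examples are Calderón's method [7] and the one-step schemes of [1, 10].

Two questions arise before any noise is taken into account. The first is whether the linearized equation has a solution when its right-hand side comes from the nonlinear model. Such a solution is called the *Born approximation*. Harrach and Seo [14] showed that a piecewise analytic solution has the same outer support as the true perturbation, provided the latter is piecewise analytic too. Formulas for the Born approximation were derived in [5], and existence has been proved for radial potentials [11] and radial conductivities [8]. To the best of our knowledge, existence without symmetry has remained open, once the data components that the linearized model cannot produce are discarded.

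The second question is how accurate a linear method can be. For a perturbation of size $\varepsilon$, the linearization error in the data is $O(\varepsilon^2)$. Yet Calderón's analysis [7] improves on the trivial reconstruction error $\varepsilon$ only by a logarithmic factor, because it treats the linearization error as arbitrary noise. That error is highly structured, so a better linear method could conceivably filter it out. Instability results such as [15] do not exclude this, since with exact data the reconstruction operator may have an arbitrarily large norm.

We answer both questions. The starting point is the structure used by Bisch, Hirvensalo and Hyvönen [6], building on [3, 13]: in the Zernike basis, the linearized map splits into one triangular matrix per angular frequency. In [6], these matrices are estimated to prove that the linearization is bounded from $L^2$ to the Hilbert–Schmidt operators. Triangularity also means that *any* data have a unique formal Zernike expansion, whose coefficients are explicit linear functionals of the data. We apply these functionals to nonlinear data. Linearized data only involve a Zernike polynomial $z^jp(z\bar z)$, but nonlinear data also involve its polarization $z^jp(z\bar w)$ at distinct points $z$ and $w$, where it is exponentially large. The same principle turns out to hold for every linear functional of the data.

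Section 2 states the results. Section 3 attaches a kernel to each linear functional, and Section 4 bounds the kernel by the values of the functional on nonlinear data. The two main theorems are proved in Sections 5 and 6.

### 1.1. On the conventions

The closed ball of radius $t$ about the origin is denoted by $B_t$. The dot product and the pairing $\langle U,V\rangle=\int U\cdot V\,dx$ are bilinear, and matrices carry the Frobenius norm. For $x,y\in\mathbb R^n$, we write $z=x_1+\mathrm ix_2$ and $w=y_1+\mathrm iy_2$. The standard basis is $e_1,\dots,e_n$, and $\mathbf e=e_1+\mathrm ie_2$.

## 2. Problem setting and main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. After a translation and a dilation, we may fix $0<r<r'$ with $B_{r'}\subset\Omega\subset B_1$. We consider conductivities $\gamma=1+\eta$, where $\eta\in L^\infty(\Omega)$ is supported in $B_r$ and $\operatorname{ess\,inf}\gamma>0$.

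For a harmonic $u\in H^1(\Omega)$, let $u^\gamma$ solve the conductivity equation with either the same Dirichlet data or the same Neumann data as $u$. Everything below holds for both choices. The data are represented by the symmetric bilinear form $T(\eta)$, and their linearization by $F\eta$:
$$T(\eta)(u,v)=\int_\Omega\eta\,\nabla u^\gamma\cdot\nabla v\,dx,\qquad F\eta(u,v)=\int_\Omega\eta\,\nabla u\cdot\nabla v\,dx. \tag{2.1}$$
By Green's formula, $T(\eta)$ is the change in the DN map, or minus the change in the ND map.

Let $X$ be the Banach space of symmetric bilinear forms $b$ on the harmonic functions in $H^1(\Omega)$ that satisfy
$$|b(u,v)|\le C\|\nabla u\|_{L^2(B_{r'})}\|\nabla v\|_{L^2(B_{r'})},$$
normed by the smallest such $C$. By interior regularity, this norm dominates the usual operator norms on the trace spaces, as well as the Hilbert–Schmidt norm of [6]. Hence a linear method that is bounded in one of those norms is bounded on $X$.

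A Born approximation of $\eta$ is a distribution $\eta^B$ supported in $\overline\Omega$ such that $F\eta^B=T(\eta)$. This equation has an elementary obstruction: $F\eta^B$ vanishes on pairs of holomorphic functions of $z$, whereas $T(\eta)$ need not. The substantial question concerns the moments
$$\mu_{j,m}(b)=\frac{b(z^{m+j+1},\bar z^{m+1})}{2(m+j+1)(m+1)},\qquad j,m\in\mathbb N_0,$$
and the reduced problem
$$\langle\eta^B,z^{m+j}\bar z^m\rangle=\mu_{j,m}(T(\eta)). \tag{2.2}$$
In the unit disk, these moments and their conjugates are, up to normalization, exactly the Fourier matrix elements that $F$ does not force to vanish.

The Zernike polynomials with angular frequency $j\ge0$ are $\psi_{j,k}=z^jp_{j,k}(|z|^2)$, where
$$p_{j,k}(t)=\sqrt{\tfrac{j+2k+1}{\pi}}\;P_k^{(0,j)}(2t-1)=\sum_{m=0}^kp_{j,k,m}t^m$$
and $P_k^{(0,j)}$ is a Jacobi polynomial. Define
$$c_{j,k}(b)=\sum_{m=0}^kp_{j,k,m}\,\mu_{j,m}(b),\qquad\text{so that}\qquad c_{j,k}(F\eta)=\int_\Omega\eta\,\psi_{j,k}\,dx. \tag{2.3}$$
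In the unit disk, (2.3) is the inversion of the triangular matrices of [3, 6].

Alternatively, one may try to define the Born approximation through its Fourier transform, as in [5, 7]. For $\lambda>0$, put
$$\tau_\lambda(b)=-\frac2{\lambda^2}\int_{O(n)}b\big(\mathrm e^{\zeta\cdot x},\mathrm e^{-\bar\zeta\cdot x}\big)\,dO,\qquad\zeta=\tfrac\lambda2\,O\mathbf e, \tag{2.4}$$
where $dO$ is the normalized Haar measure. Then $\tau_\lambda(F\eta)$ is the mean of $\hat\eta$ over the sphere $|\xi|=\lambda$.

Let $\mathcal G$ be the set of smooth real functions $\eta>-1$ supported in $B_r$. With the $C^\infty$ topology, it is a Baire space.

**Theorem 2.1.** *For all $\eta$ in a residual, and hence dense, subset of $\mathcal G$,*
$$\limsup_{k\to\infty}|c_{j,k}(T(\eta))|^{1/k}=\big(r+\sqrt{1+r^2}\big)^2\qquad\text{for every }j\in\mathbb N_0,$$
*and*
$$\limsup_{k\to\infty}|\tau_k(T(\eta))|^{1/k}=\mathrm e^{r}.$$
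*No $\eta\in\mathcal G$ gives larger values.*

**Corollary 2.2.** *Let $\eta$ belong to the residual set of Theorem 2.1, and let $j\in\mathbb N_0$. Then no distribution supported in $B_1$ satisfies (2.2) for all large $m$. Moreover, $\xi\mapsto\tau_{|\xi|}(T(\eta))$ is not a tempered distribution.*

One could still hope that another linear method does better. For $s\in\mathbb N$ and $0<\varepsilon\le\frac12$, let
$$\mathcal C_{s,\varepsilon}=\Big\{\eta\in\mathcal G\;\Big|\;\max_{|\alpha|\le s}\|\partial^\alpha\eta\|_{L^\infty}\le\varepsilon\Big\}.$$

**Theorem 2.3.** *There are $c,C>0$, depending only on $\Omega$, $r$, $r'$ and $s$, such that for all $1\le p\le\infty$ and $0<\varepsilon\le\frac12$,*
$$\frac{c\,\varepsilon}{|\log\varepsilon|^{s}}\;\le\;\inf_{R}\;\sup_{\eta\in\mathcal C_{s,\varepsilon}}\big\|R(T(\eta))-\eta\big\|_{L^p(B_r)}\;\le\;\frac{C\,\varepsilon}{|\log\varepsilon|^{s}},$$
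*where $R$ ranges over all bounded linear operators from $X$ to $L^p(B_r)$.*

The data in Theorem 2.3 are exact and complete. The operator $R$ may depend on $\varepsilon$, and its norm is not restricted. The upper bound is Calderón's argument, so the new part is the lower bound.

Both theorems rest on Lemma 4.1, which recovers the kernel of a functional from the interaction of two small perturbations. Theorem 2.1 follows by combining the lemma with analyticity in $\eta$. For Theorem 2.3, the lemma is iterated to remove all dependence on the norm of the functional.

## 3. Kernel representation for linear functionals of the data

Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\mathbb C^n)$ onto $\nabla H_0^1(\Omega)$ in the Dirichlet case, and onto $\nabla H^1(\Omega)$ in the Neumann case. The weak formulation for $u^\gamma$ reads $(I+\Pi\eta)\nabla u^\gamma=\nabla u$. Therefore,
$$T(\eta)(u,v)=\langle A(\eta)\nabla u,\nabla v\rangle,\qquad A(\eta)=\eta(I+\Pi\eta)^{-1}=(I+\eta\Pi)^{-1}\eta. \tag{3.1}$$
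The operator $A(\eta)$ is symmetric and acts on $L^2(\operatorname{supp}\eta;\mathbb C^n)$. We use (3.1) to extend $T(\eta)$ from harmonic gradients to all vector fields. By the Lax–Milgram lemma, $A$ is holomorphic on the set of complex $\eta$ with $\operatorname{ess\,inf}\operatorname{Re}(1+\eta)>0$. Furthermore,
$$A(\eta)=\eta-\eta\Pi\eta+\eta\Pi\eta\Pi\eta-\cdots\qquad\text{if }\|\eta\|_{L^\infty}<1, \tag{3.2}$$
and
$$A(\eta_+)-A(\eta_-)=(I+\eta_-\Pi)^{-1}(\eta_+-\eta_-)(I+\Pi\eta_+)^{-1}. \tag{3.3}$$

Let $\Pi_0$ be the Fourier multiplier $\xi\xi^{\mathsf T}/|\xi|^2$. For $U\in L^2(\Omega;\mathbb C^n)$, both $\Pi U$ and $\Pi_0U$ are gradients with divergence $\nabla\cdot U$ in $\Omega$. Thus $\Pi-\Pi_0$ is a bounded symmetric operator on $L^2(\Omega;\mathbb C^n)$ whose range consists of harmonic fields. Its kernel is consequently harmonic in each variable on $\Omega\times\Omega$.

The kernel of $\Pi_0$ is the Hessian of the fundamental solution of the Laplacian. It follows that the kernel $\Pi(x,y)$ is real-analytic for $x\ne y$, and that on $B_r\times B_r$,
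$$c|x-y|^{-n}-C\le|\Pi(x,y)|\le C|x-y|^{-n},\qquad|\nabla_{x,y}\Pi(x,y)|\le C|x-y|^{-n-1}. \tag{3.4}$$

For $|x|,|y|<r'$ and $1\le a,b\le n$, define $\delta^{ab}_{x,y}\in X$ by
$$\delta^{ab}_{x,y}(u,v)=\tfrac12\big(\partial_au(x)\,\partial_bv(y)+\partial_av(x)\,\partial_bu(y)\big).$$
The *kernel* of a functional $\ell\in X^*$ and its maximum modulus are
$$E_\ell(x,y)=\big[\ell(\delta^{ab}_{x,y})\big]_{a,b=1}^n,\qquad M_\ell(t)=\max_{x,y\in B_t}|E_\ell(x,y)|,\quad t<r'.$$
The map $(x,y)\mapsto\delta^{ab}_{x,y}$ is continuous into $X$ and has the mean value property in each variable. Hence $E_\ell$ is harmonic in each variable, and $M_\ell(t)$ is finite.

**Lemma 3.1.** *Let $t,h>0$ with $t+h<r'$. Let $D$ be a symmetric bilinear form on $C^1(B_t;\mathbb C^n)$ such that $|D(U,V)|\le\beta\|U\|_{C^1}\|V\|_{C^1}$. Then the restriction of $D$ to harmonic gradients belongs to $X$, and*
$$|\ell(D)|\le C\beta h^{-2n-2}M_\ell(t+h)\qquad\text{for all }\ell\in X^*.$$

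*Proof.* Let $\varphi_h$ be a standard radial mollifier supported in $B_h$. For harmonic $u$, the mean value property gives
$$\nabla u=\int_{B_{t+h}}\varphi_h(\cdot-x)\nabla u(x)\,dx\qquad\text{on }B_t.$$
Since $D$ is symmetric, it follows that
$$D=\sum_{a,b}\int_{B_{t+h}}\int_{B_{t+h}}D\big(\varphi_h(\cdot-x)e_a,\varphi_h(\cdot-y)e_b\big)\,\delta^{ab}_{x,y}\,dx\,dy,$$
where the integral converges in $X$. Apply $\ell$ and use $\|\varphi_h\|_{C^1}\le Ch^{-n-1}$. ∎

## 4. Upper bounds for the kernel

Linearized data only test the trace of the kernel on the diagonal, because $\ell(F\eta)=\int\eta(x)\operatorname{tr}E_\ell(x,x)\,dx$. This section shows that nonlinear data also control the kernel away from the diagonal. Put
$$[\ell]_{s,\varepsilon}=\sup_{\eta\in\mathcal C_{s,\varepsilon}}|\ell(T(\eta))|.$$
The constants in this section depend only on $\Omega$, $r$, $r'$ and $s$. The next proof is modeled on small-inclusion expansions and polarization tensors; cf. [2, 9].

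**Lemma 4.1.** *Let $y_1,y_2\in B_t$ with $|y_1-y_2|\ge h$ and $t+h\le r$. Then, for all $\ell\in X^*$ and $0<\rho\le h/4$,*
$$|\Pi(y_1,y_2)|\,|E_\ell(y_1,y_2)|\le C\Big(\varepsilon^{-4}\rho^{-4s-2n}\,[\ell]_{s,\varepsilon}+\rho\,h^{-4n-2}M_\ell(t+h)\Big). \tag{4.1}$$

*Proof.* Let $\chi_1,\chi_2$ be smooth real functions supported in $B_1$, whose derivatives of orders $0,\dots,s$ are bounded by one. Set
$$\eta_i=\chi_i\big((\cdot-y_i)/\rho\big),\qquad\kappa=\varepsilon\rho^s\le\tfrac18.$$
The supports of $\eta_1$ and $\eta_2$ lie in $B_{t+h/2}$, at a distance of at least $h/2$ from each other. With the weights $\omega_{\pm1}=1$ and $\omega_0=-2$, define
$$D=\frac1{4\kappa^4\rho^{2n}}\sum_{\sigma_1,\sigma_2\in\{-1,0,1\}}\omega_{\sigma_1}\omega_{\sigma_2}\,T\big(\kappa(\sigma_1\eta_1+\sigma_2\eta_2)\big).$$
All nine perturbations belong to $\mathcal C_{s,\varepsilon}$, so
$$|\ell(D)|\le4\,\varepsilon^{-4}\rho^{-4s-2n}\,[\ell]_{s,\varepsilon}. \tag{4.2}$$

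The sum $\sum_\sigma\omega_\sigma\sigma^d$ equals $2$ if $d$ is positive and even, and vanishes for all other $d\in\mathbb N_0$. Hence (3.2) gives
$$D(U,V)=-\rho^{-2n}\sum\kappa^{q-4}\,\big\langle\eta_{i_1}\Pi\eta_{i_2}\cdots\Pi\eta_{i_q}U,V\big\rangle. \tag{4.3}$$
The sum runs over the words $i_1\cdots i_q$ in which each of the letters $1$ and $2$ occurs a positive even number of times.

Let $U$ and $V$ have norm at most one in $C^1(B_{t+h/2})$. Then $\|\eta_iU\|_{L^2}$ and $\|\eta_iV\|_{L^2}$ are at most $C\rho^{n/2}$. Every factor $\Pi$ has norm one. By (3.4) and the Schur test, a factor $\Pi$ between two different letters contributes at most $C\rho^nh^{-n}$. This leads to two estimates.

- Every word changes its letter at least once. Thus the words with $q\ge6$ contribute at most $Ch^{-n}\sum_{q\ge6}2^q\kappa^{q-4}\le C\kappa^2h^{-n}$ to (4.3).
- The words with $q=4$ and at least two changes contribute at most $C\rho^nh^{-2n}$.

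Only the words $1122$ and $2211$ remain, and they differ by the interchange of $U$ and $V$. The pairing for the first one equals
$$\iint(\eta_1\Pi\eta_1V)(x)\cdot\Pi(x,y)\,(\eta_2\Pi\eta_2U)(y)\,dx\,dy.$$
The two outer factors have $L^1$ norms at most $C\rho^n$. By (3.4), replacing $\Pi(x,y)$ by $\Pi(y_1,y_2)$ therefore causes an error of at most $C\rho^{2n+1}h^{-n-1}$. Freezing $U$ at $y_i$ and using the boundedness of the kernel of $\Pi-\Pi_0$ on $B_r\times B_r$, we also obtain
$$\int\eta_i\Pi\eta_iU\,dx=\rho^nP(\chi_i)U(y_i)+O(\rho^{n+1}),\qquad P(\chi)=\frac1{(2\pi)^n}\int|\hat\chi(\xi)|^2\,\frac{\xi\xi^{\mathsf T}}{|\xi|^2}\,d\xi.$$
Altogether, with $Q=P(\chi_1)\Pi(y_1,y_2)P(\chi_2)$,
$$\big|D(U,V)+V(y_1)\cdot QU(y_2)+U(y_1)\cdot QV(y_2)\big|\le C\rho h^{-2n}.$$
Apply Lemma 3.1 to this remainder, with $t+h/2$ and $h/2$ in place of $t$ and $h$. Together with (4.2), this shows that $\big|\operatorname{tr}\big(Q^{\mathsf T}E_\ell(y_1,y_2)\big)\big|$ is bounded by the right-hand side of (4.1).

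It remains to vary $\chi_1$ and $\chi_2$. For $\chi\ne0$ and a unit vector $\theta$, the matrix $P(\chi\cos(\lambda\theta\cdot x))$ tends to a positive multiple of $\theta\theta^{\mathsf T}$ as $\lambda\to\infty$. Hence there is a fixed finite family of admissible profiles whose matrices $P(\chi)$ span the real symmetric matrices. By bilinearity, the right-hand side of (4.1) bounds
$$\max_{S_1,S_2}\big|\operatorname{tr}\big((S_1\Pi(y_1,y_2)S_2)^{\mathsf T}E_\ell(y_1,y_2)\big)\big|,$$
where $S_1$ and $S_2$ range over the real symmetric matrices of norm one.

Take $S_i=\theta_i\theta_i^{\mathsf T}$ with real unit vectors $\theta_i$. The trace then becomes $(\theta_1\cdot\Pi\theta_2)(\theta_1\cdot E_\ell\theta_2)$. A product of two nonzero polynomials is nonzero. By homogeneity and compactness, the maximum is thus at least $c|\Pi(y_1,y_2)||E_\ell(y_1,y_2)|$. ∎

The last term in (4.1) can be absorbed, which gives a bound that does not involve $\|\ell\|_{X^*}$.

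**Proposition 4.2.** *There is $r_0\in(0,r/4]$ such that*
$$M_\ell(3r_0)\le C\varepsilon^{-4}\,[\ell]_{s,\varepsilon}\qquad\text{for all }\ell\in X^*\text{ and }0<\varepsilon\le\tfrac12.$$

*Proof.* By (3.4), we may choose $r_0$ so that $|\Pi(x,y)|\ge1$ for all distinct $x,y\in B_{4r_0}$. Let $3r_0\le t<t'\le4r_0$ and $h=(t'-t)/2$. The maximum principle, applied in each variable, shows that
$$M_\ell(t)\le\max\big\{|E_\ell(y_1,y_2)|\;\big|\;|y_1|=t,\ |y_2|=t+h\big\}.$$
Apply Lemma 4.1 with $t+h$ in place of $t$ and with $\rho=ch^{4n+2}$. If $c$ is small enough, this gives
$$M_\ell(t)\le\tfrac12M_\ell(t')+C(t'-t)^{-\nu}\varepsilon^{-4}[\ell]_{s,\varepsilon},\qquad\nu=(4n+2)(4s+2n).$$
Choose $\vartheta\in(0,1)$ with $\vartheta^{-\nu}<2$, and iterate along the radii $t_i=(4-\vartheta^i)r_0$. After $k$ steps,
$$M_\ell(3r_0)\le2^{-k}M_\ell(4r_0)+C\varepsilon^{-4}[\ell]_{s,\varepsilon}\sum_{i=0}^{k-1}\big(\tfrac12\vartheta^{-\nu}\big)^i.$$
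As $M_\ell(4r_0)$ is finite, the claim follows by letting $k\to\infty$. ∎

## 5. Proofs of Theorem 2.1 and Corollary 2.2

We use the two-constants theorem [16, Theorem 4.3.7] in the following form. Let $W\subset\mathbb C$ be a bounded convex domain, let $J\subset W\cap\mathbb R$ be a compact set of positive length, and let $K\subset W\setminus J$ be compact. Then there is $\vartheta\in(0,1)$ such that
$$\sup_K|f|\le\Big(\sup_J|f|\Big)^{\vartheta}\Big(\sup_W|f|\Big)^{1-\vartheta} \tag{5.1}$$
for all bounded holomorphic functions $f$ on $W$.

**Proposition 5.1.** *Let $(\ell_k)$ be a sequence in $X^*$. Assume that*
$$\lim_{k\to\infty}M_{\ell_k}(t)^{1/k}=\lim_{k\to\infty}|E_{\ell_k}(te_1,-te_1)|^{1/k}=g(t),\qquad0<t<r', \tag{5.2}$$
*where $g$ is positive and continuous. Then $\limsup_k|\ell_k(T(\eta))|^{1/k}\le g(r)$ for all $\eta\in\mathcal G$, with equality on a residual set.*

*Proof.* By (3.1), Lemma 3.1 and the continuity of $g$, for each $\delta>0$ we have
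$$|\ell_k(T(\eta))|\le C_\delta\|A(\eta)\|\,(g(r)+\delta)^k. \tag{5.3}$$
This also holds for complex $\eta$, and it proves the upper bound.

The set where the inequality is strict is a countable union of closed sets of the form
$$\mathcal N=\big\{\eta\in\mathcal G\;\big|\;|\ell_k(T(\eta))|\le L\beta^k\text{ for all }k\big\},\qquad L>0,\quad0<\beta<g(r).$$
It suffices to show that $\mathcal N$ has empty interior. Suppose that $\eta_0+\mathcal C_{s,2\varepsilon}\subset\mathcal N$ for some $\eta_0$, $s$ and $\varepsilon$.

We first transfer the bound from $\eta_0$ to the origin. Decrease $\varepsilon$ if necessary, and choose a thin convex neighborhood $W\subset\mathbb C$ of $[0,1]$. We can then assume that $\operatorname{Re}(1+\sigma\eta_0+\eta)$ has a positive lower bound, uniformly over $\sigma\in W$ and $\eta\in\mathcal C_{s,\varepsilon}$. The functions
$$f_k(\sigma)=\ell_k\big(T(\sigma\eta_0+\eta)\big)$$
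are holomorphic on $W$, where (5.3) bounds them by $C_\delta(g(r)+\delta)^k$. They are also bounded by $L\beta^k$ on a short interval $J=[1-\sigma_0,1]$ that does not depend on $\eta$ or $k$. Apply (5.1) with $K=\{0\}$ and take $\delta$ small. This yields
$$[\ell_k]_{s,\varepsilon}\le C\beta_1^k\qquad\text{for some }\beta_1<g(r).$$

Fix $q\in(0,1)$ so close to one that $q^{-4s-2n}\beta_1<g(r)$. The function $t\mapsto\Pi(te_1,-te_1)$ is real-analytic on $(0,r)$ and unbounded near zero, so its zeros are isolated. For any other $t\in(0,r)$, apply Lemma 4.1 at the points $\pm te_1$ with $h=\min\{2t,r-t\}$ and $\rho=q^k$, where $k$ is large. Taking $k$th roots gives
$$g(t)\le\max\big\{q^{-4s-2n}\beta_1,\;q\,g(r)\big\}.$$
The right-hand side is independent of $t$ and smaller than $g(r)$. Letting $t\to r$ contradicts the continuity of $g$. ∎

*Proof of Theorem 2.1.* A countable intersection of residual sets is residual, so it is enough to verify (5.2) for each family of functionals.

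Fix $j$. Since $\nabla z^{m+1}=(m+1)z^m\mathbf e$, the kernel of $c_{j,k}$ is the polarized Zernike polynomial
$$E(x,y)=\tfrac14\Big(z^jp_{j,k}(z\bar w)\,\mathbf e\bar{\mathbf e}^{\mathsf T}+w^jp_{j,k}(\bar zw)\,\bar{\mathbf e}\mathbf e^{\mathsf T}\Big).$$
The two constant matrices are orthogonal and have norm $2$. All zeros of $p_{j,k}$ lie in $(0,1)$, so the maximum of $|p_{j,k}|$ on the disk of radius $t^2$ is attained at $-t^2$. Thus,
$$M_{c_{j,k}}(t)=|E(te_1,-te_1)|=2^{-1/2}\,t^j\,|p_{j,k}(-t^2)|.$$
For real $\sigma$ with $|\sigma|>1$, one has $|P_k^{(0,j)}(\sigma)|^{1/k}\to|\sigma|+\sqrt{\sigma^2-1}$ by [17, Theorem 8.21.7]. Taking $\sigma=-1-2t^2$ gives (5.2) with $g(t)=(t+\sqrt{1+t^2})^2$.

The kernel of $\tau_\lambda$ is
$$E(x,y)=\frac1{\lambda^2}\int_{O(n)}\Big(\zeta\bar\zeta^{\mathsf T}\mathrm e^{\zeta\cdot x-\bar\zeta\cdot y}+\bar\zeta\zeta^{\mathsf T}\mathrm e^{\zeta\cdot y-\bar\zeta\cdot x}\Big)\,dO.$$
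Consequently,
$$M_{\tau_\lambda}(t)\le\mathrm e^{\lambda t}\qquad\text{and}\qquad\operatorname{tr}E(x,-x)=\int_{O(n)}\cosh(\lambda\,Oe_1\cdot x)\,dO.$$
This gives (5.2) for $\ell_k=\tau_k$ with $g(t)=\mathrm e^t$. ∎

*Proof of Corollary 2.2.* On $[-1,1]$, we have $|P_k^{(0,j)}|\le\binom{k+j}{k}$ by [17, Theorem 7.32.1]. By Markov's inequality, each fixed derivative of $p_{j,k}$ is therefore bounded on $[0,1]$ by a polynomial in $k$.

A distribution supported in $B_1$ is continuous with respect to some $C^q(B_1)$ norm. Hence $\langle\eta^B,\psi_{j,k}\rangle$ grows at most polynomially in $k$. If (2.2) holds for all $m\ge m_0$, this number differs from $c_{j,k}(T(\eta))$ by a fixed linear combination of the values $p_{j,k}^{(m)}(0)$ with $m<m_0$. Then $c_{j,k}(T(\eta))$ also grows at most polynomially, contrary to Theorem 2.1.

Next, put $f(\lambda)=\tau_\lambda(T(\eta))$. By (2.4) and (3.1), $|f'(\lambda)|\le C\mathrm e^{r\lambda}$. Given $\delta>0$, there are arbitrarily large $k$ with $|f(k)|\ge\mathrm e^{(r-\delta)k}$. For these $k$, we have $f(\lambda)=(1+o(1))f(k)$ whenever $|\lambda-k|\le\mathrm e^{-2\delta k}$.

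Test $f(|\xi|)$ against $\varphi\big(\mathrm e^{2\delta k}(|\xi|-k)\big)$, where $\varphi\ge0$ is a fixed bump function supported in $[-1,1]$. The result has modulus at least $c\,\mathrm e^{(r-3\delta)k}$. On the other hand, a Schwartz seminorm of order $q$ of the test function is $O(k^q\mathrm e^{2q\delta k})$. Since $\delta$ is arbitrary, no such seminorm bounds the pairing. ∎

**Remark 5.2.** Concrete nonsmooth examples arise in the same way. Let $\Omega$ be the unit disk, and let $Q\subset B_r$ be a convex polygon with no vertical side and with horizontal width $d$. The functions
$$f_k(\sigma)=k^{-2}\,T(\sigma1_Q)\big(\mathrm e^{kz},\mathrm e^{-k\bar z}\big)$$
are holomorphic for $\operatorname{Re}\sigma>-1$, and they are $O(\mathrm e^{kd})$ locally uniformly.

Consider their coefficient of $\sigma^2$, given by (3.2). The operator $\Pi_0$ contributes $O(1)$, because $(\xi\cdot\mathbf e)(\xi\cdot\bar{\mathbf e})=|\xi|^2$. The Green's functions of the disk give $\bar{\mathbf e}\cdot(\Pi-\Pi_0)(x,y)\,\mathbf e=\mp\pi^{-1}(1-z\bar w)^{-2}$, which has no zeros. Laplace's method at the leftmost and rightmost vertices shows that the modulus of the coefficient is asymptotic to $ck^{-4}\mathrm e^{kd}$ with $c>0$.

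By (5.1) and Cauchy's estimate, it follows that $\limsup_k|f_k(\sigma)|^{1/k}=\mathrm e^d$ for almost every $\sigma>-1$. A real solution of (2.2) would make $f_k(\sigma)$ polynomially bounded in $k$. Hence the inclusion $Q$ has no Born approximation for almost every contrast.

## 6. Extension to all linear methods and the proof of Theorem 2.3

We need two perturbations whose data are exponentially close. As in [15], they are chosen to have a high angular frequency. In the linearized problem, each angular frequency occupies one diagonal of the data matrix [6]. Rotational symmetry preserves enough of this structure in the nonlinear problem.

Let $r_0$ be as in Proposition 4.2. Fix a smooth function $\chi\ge0$, $\chi\not\equiv0$, that is supported in $B_{r_0}\setminus\{z=0\}$ and invariant under rotations of the $z$ plane. For $N\in\mathbb N$, set
$$\eta_N=\varepsilon N^{-s}\chi\cos(N\arg z).$$
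After multiplying $\chi$ by a small constant, we have, for all $N$ and $\varepsilon$,
$$\pm\eta_N\in\mathcal C_{s,\varepsilon}\qquad\text{and}\qquad\|\eta_N\|_{L^1}=c_0\,\varepsilon N^{-s},\quad c_0>0. \tag{6.1}$$

**Proposition 6.1.** *For all $\ell\in X^*$, $N\in\mathbb N$ and $0<\varepsilon\le\frac12$,*
$$\big|\ell\big(T(\eta_N)-T(-\eta_N)\big)\big|\le C\,2^{-N/2}\,\varepsilon^{-4}\,[\ell]_{s,\varepsilon}.$$

*Proof.* Let $D=T(\eta_N)-T(-\eta_N)$, and let $D'$ be the corresponding difference for the Dirichlet problem in $B_{2r_0}$. The rotation $O$ of the $z$ plane by the angle $\pi/N$ reverses the sign of $\eta_N$. Hence,
$$D'(f\circ O,g\circ O)=-D'(f,g)$$
for harmonic $f,g\in H^1(B_{2r_0})$.

A harmonic polynomial of degree less than $N/2$ is a sum of harmonic polynomials satisfying $f\circ O=\mathrm e^{\mathrm i\pi m/N}f$ with $|m|<N/2$. A product of two such eigenvalues never equals $-1$. Thus $D'(f,g)=0$ if both $f$ and $g$ have degree less than $N/2$.

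The gradients of homogeneous harmonic polynomials of different degrees are orthogonal on balls about the origin. The part $f_1$ of $f$ formed by the degrees at least $N/2$ therefore satisfies
$$\|\nabla f_1\|_{L^2(B_{r_0})}\le2^{-N/2}\|\nabla f\|_{L^2(B_{2r_0})}.$$
By (3.1) and (3.2), $|D'(f,g)|\le2\|\nabla f\|_{L^2(B_{r_0})}\|\nabla g\|_{L^2(B_{r_0})}$. Splitting both $f$ and $g$ now gives
$$|D'(f,g)|\le4\cdot2^{-N/2}\,\|\nabla f\|_{L^2(B_{2r_0})}\|\nabla g\|_{L^2(B_{2r_0})}. \tag{6.2}$$

Let $u,v\in H^1(\Omega)$ be harmonic, and let $f$ and $g$ be the harmonic functions in $B_{2r_0}$ with the boundary values of $u^{1+\eta_N}$ and $v^{1-\eta_N}$. Using (3.3) in both domains, we find that
$$D(u,v)=2\int\eta_N\,\nabla u^{1+\eta_N}\cdot\nabla v^{1-\eta_N}\,dx=D'(f,g).$$
Moreover, $\nabla u^{1+\eta_N}=\nabla u-\Pi A(\eta_N)\nabla u$. Dirichlet's principle thus gives $\|\nabla f\|_{L^2(B_{2r_0})}\le2\|\nabla u\|_{L^2(B_{2r_0})}$, and likewise for $g$ and $v$.

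By (6.2), the form $D$ has norm at most $16\cdot2^{-N/2}$ on the subspace of $L^2(B_{2r_0};\mathbb C^n)$ formed by such gradients $\nabla u$. Extend $D$ to all fields by composing with the orthogonal projection onto the closure of this subspace. Lemma 3.1 then gives $|\ell(D)|\le C2^{-N/2}M_\ell(3r_0)$, and Proposition 4.2 completes the proof. ∎

*Proof of Theorem 2.3.* By Hölder's inequality, it suffices to prove the lower bound for $p=1$ and the upper bound for $p=\infty$.

Let $R:X\to L^1(B_r)$ be bounded and linear, and let $\delta$ be its worst-case error on $\mathcal C_{s,\varepsilon}$. If $\delta>\varepsilon$, the lower bound is immediate, so assume that $\delta\le\varepsilon$. Define
$$\ell(b)=\int_{B_r}\operatorname{sign}(\eta_N)\,R(b)\,dx.$$
For $\eta\in\mathcal C_{s,\varepsilon}$, we have $|\ell(T(\eta))|\le\|\eta\|_{L^1}+\delta$, and so $[\ell]_{s,\varepsilon}\le C\varepsilon$. By (6.1) and Proposition 6.1,
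$$2c_0\,\varepsilon N^{-s}-2\delta\le\big|\ell\big(T(\eta_N)-T(-\eta_N)\big)\big|\le C\,2^{-N/2}\varepsilon^{-3}.$$
Choose $N=\lceil L|\log\varepsilon|\rceil$. If the constant $L$ is large enough, then $2^{-N/4}\le\varepsilon^4$ and $C2^{-N/4}\le c_0N^{-s}$ for all $\varepsilon\le\frac12$. It follows that
$$\delta\ge\tfrac12c_0\,\varepsilon N^{-s}\ge c\,\varepsilon|\log\varepsilon|^{-s}.$$

For the upper bound, we follow Calderón [7]. Choose a measurable map $\xi\mapsto\xi^\perp$ with $\xi^\perp\cdot\xi=0$ and $|\xi^\perp|=|\xi|$, and put $\zeta=\frac12(\xi^\perp-\mathrm i\xi)$. Let $\varphi$ be smooth, supported in $B_1$ and equal to one near the origin. With $\lambda=\frac12|\log\varepsilon|$, define a bounded operator $R:X\to L^\infty(B_r)$ by
$$\widehat{R(b)}(\xi)=-\frac{2}{|\xi|^2}\,\varphi(\xi/\lambda)\;b\big(\mathrm e^{\zeta\cdot x},\mathrm e^{-\bar\zeta\cdot x}\big).$$
Then $R(F\eta)$ is the convolution of $\eta$ with a rescaled Schwartz function that has integral one and vanishing higher moments. For $\eta\in\mathcal C_{s,\varepsilon}$, Taylor's formula gives $\|R(F\eta)-\eta\|_{L^\infty}\le C\varepsilon\lambda^{-s}$.

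By (3.2), $\|A(\eta)-\eta\|\le2\varepsilon^2$. Since $r<1$, it follows that
$$\|R(T(\eta)-F\eta)\|_{L^\infty}\le C\varepsilon^2\lambda^n\mathrm e^{\lambda}=C\varepsilon^{3/2}\lambda^n\le C\varepsilon\lambda^{-s}.$$
Adding the two estimates proves the upper bound. ∎

**Remark 6.2.** Two questions are left open. Theorem 2.1 does not describe the exceptional set, which contains the radial examples of [8]. Theorem 2.3 does not cover methods that are polynomial in the data, such as truncated inverse Born series [4] or series reversion [12].

## References

[1] A. Adler et al., GREIT: a unified approach to 2D linear EIT reconstruction of lung images, *Physiol. Meas.* 30 (2009).

[2] H. Ammari and H. Kang, *Polarization and Moment Tensors*, Springer, 2007.

[3] A. Autio, H. Garde, M. Hirvensalo and N. Hyvönen, Linearization-based direct reconstruction for EIT using triangular Zernike decompositions, arXiv preprint, 2024.

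[4] S. Arridge, S. Moskow and J. C. Schotland, Inverse Born series for the Calderon problem, *Inverse Problems* 28 (2012).

[5] J. A. Barceló, C. Castro, F. Macià and C. J. Meroño, The Born approximation in the three-dimensional Calderón problem, *J. Funct. Anal.* 283 (2022).

[6] J. Bisch, M. Hirvensalo and N. Hyvönen, Continuity of the linearized forward map of electrical impedance tomography from square-integrable perturbations to Hilbert–Schmidt operators, arXiv:2409.10671, 2024.

[7] A. P. Calderón, On an inverse boundary value problem, *Seminar on Numerical Analysis and its Applications to Continuum Physics*, Soc. Brasil. Mat., 1980, 65–73.

[8] C. Castro, F. Macià, C. Meroño and D. Sánchez-Mendoza, Characterization of Dirichlet-to-Neumann maps via the Born approximation, arXiv:2601.11975, 2026.

[9] D. J. Cedio-Fengya, S. Moskow and M. S. Vogelius, Identification of conductivity imperfections of small diameter by boundary measurements. Continuous dependence and computational reconstruction, *Inverse Problems* 14 (1998).

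[10] M. Cheney, D. Isaacson, J. C. Newell, S. Simske and J. Goble, NOSER: an algorithm for solving the inverse conductivity problem, *Int. J. Imaging Syst. Technol.* 2 (1990).

[11] T. Daudé, F. Macià, C. J. Meroño and F. Nicoleau, Stable factorization of the Calderón problem via the Born approximation, arXiv preprint, 2024.

[12] H. Garde and N. Hyvönen, Series reversion in Calderón's problem, *Math. Comp.* 91 (2022).

[13] H. Garde and N. Hyvönen, Linearized Calderón problem: reconstruction and Lipschitz stability for infinite-dimensional spaces of unbounded perturbations, *SIAM J. Math. Anal.* 56 (2024).

[14] B. Harrach and J. K. Seo, Exact shape-reconstruction by one-step linearization in electrical impedance tomography, *SIAM J. Math. Anal.* 42 (2010).

[15] N. Mandache, Exponential instability in an inverse problem for the Schrödinger equation, *Inverse Problems* 17 (2001).

[16] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

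[17] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[18] G. Uhlmann, Electrical impedance tomography and Calderón's problem, *Inverse Problems* 25 (2009).
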